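\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\usepackage{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Optimal Queue Layouts of Graphs\\ with Bounded Degree or Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximum queue-number of a graph with Euler genus at most $g$ is $(1+o(1))\sqrt{6g}$. The best previous upper bound was linear in $g$. If the maximum degree is also at most a fixed $\Delta\geq3$, then the maximum queue-number is $\Theta(g^{(\Delta-2)/(2\Delta-2)})$. Along the way we show that the maximum queue-number is $(1+o(1))\sqrt{2m}$ for graphs with $m$ edges, and is $\Theta(n^{(\Delta-2)/(2\Delta-2)})$ for graphs with $n$ vertices and maximum degree at most $\Delta$.
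\end{abstract}

\section{Introduction}

Dujmovi\'c, Morin and Wood~\cite{DMW19} showed that $O(g+\Delta^2)$ queues suffice for graphs with Euler genus $g$ and maximum degree $\Delta$. The dependence on $\Delta$ was soon removed, but the dependence on $g$ has stayed linear. We determine the correct dependence on $g$, both with and without a bound on the degree.

We begin with the definitions and earlier work. Given an ordering $\preceq$ of the vertices of a graph $G$, two edges $vw$ and $xy$ with $v\prec x\prec y\prec w$ are \emph{nested}. A \emph{queue} is a set of edges containing no nested pair. The \emph{queue-number} $\qn(G)$ is the least $k$ such that, for some ordering, $E(G)$ is the union of $k$ queues. This parameter is due to Heath, Leighton and Rosenberg~\cite{HLR92,HR92}, who conjectured that it is bounded on planar graphs. Bekos et al.~\cite{Bekos} confirmed this for bounded degree, and Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} did so in general.\footnote{The sphere with $h$ handles has \emph{Euler genus} $2h$, and the sphere with $c$ cross-caps has Euler genus $c$. The Euler genus of a graph is the least Euler genus of a surface in which it embeds. We use these standard facts~\cite{MT}: a minimum Euler genus embedding of a connected graph is cellular; an $n$-vertex graph with Euler genus $g$ has at most $3n+3g$ edges; and adding an edge increases the Euler genus by at most 2. Graphs are finite and simple unless stated otherwise.}

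\begin{theorem}[\cite{DJMMUW}]\label{Known}
If $G$ has Euler genus $g$, then $\qn(G)\leq 4g+49$.
\end{theorem}

Pupyrev~\cite{Pupyrev} recently lowered the planar bound to 33. For large $g$, however, Theorem~\ref{Known} is far from the lower bound of $(\frac12-o(1))\sqrt{6g}$ given by complete graphs, and it was asked in~\cite{DJMMUW} whether $o(g)$ queues suffice. For comparison, Malitz~\cite{Malitz} proved that the stack-number is $O(\sqrt g)$. Our main result answers this question and finds the leading constant, which is twice the one given by complete graphs.

\begin{theorem}\label{Genus}
The maximum queue-number of a graph with Euler genus at most $g$ is $(1+o(1))\sqrt{6g}$ as $g\to\infty$.
\end{theorem}

In the setting of~\cite{DMW19}, where the degree is bounded too, fewer queues are needed.

\begin{theorem}\label{GenusDegree}
For fixed $\Delta\geq3$, the maximum queue-number of a graph with Euler genus at most $g$ and maximum degree at most $\Delta$ is $\Theta(g^{(\Delta-2)/(2\Delta-2)})$ as $g\to\infty$.
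\end{theorem}

Each of these theorems rests on the solution of an extremal problem that does not mention surfaces. A random ordering shows that graphs with $m$ edges have queue-number $O(\sqrt m)$~\cite{HLR92}, and Dujmovi\'c and Wood~\cite{DW04} obtained the bound $\ee\sqrt m$. We find the optimal constant.

\begin{theorem}\label{Edges}
The maximum queue-number of a graph with at most $m$ edges is $(1+o(1))\sqrt{2m}$.
\end{theorem}

For $n$-vertex graphs of fixed maximum degree $\Delta$, Wood~\cite{Wood} proved a lower bound of $\Omega(n^{1/2-1/\Delta})$ and pointed out the gap to the upper bound $O(n^{1/2})$. Neither bound is tight. For example, when $\Delta=3$ the exponent is $\frac14$.

\begin{theorem}\label{Degree}
For fixed $\Delta\geq3$, the maximum queue-number of a graph with $n$ vertices and maximum degree at most $\Delta$ is $\Theta(n^{(\Delta-2)/(2\Delta-2)})$.
\end{theorem}

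The planar case of Theorem~\ref{Known} is used as a black box, and we do not improve the planar constant. The linear bounds in~\cite{DMW19,DJMMUW} come from deleting a set $Z$ with $O(g)$ vertices in each BFS layer, and spending a queue on each deleted vertex of a layer. We enlarge $Z$ so that the rest of the graph falls into $O(g)$ planar pieces, each with few neighbours in each layer. Each layer then behaves like a graph with $O(g)$ edges, and the Lov\'asz Local Lemma handles all the layers at once.

A \emph{layering} of $G$ is an ordered partition of $V(G)$ in which each edge lies within one part or joins consecutive parts. In the \emph{BFS layering} $(V_0,V_1,\dots)$ of a connected graph rooted at $r$, the layer $V_i$ consists of the vertices at distance $i$ from $r$. We write \emph{whp} for `with probability tending to 1', uniformly over the graphs under consideration.

\section{Rainbows and Chains}

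This section collects some elementary tools. A \emph{rainbow} is a set of pairwise nested edges. An ordering admits $k$ queues if and only if all its rainbows have size at most $k$~\cite{HR92}.

An \emph{arc} of $G$ is an ordered pair $(u,v)$ with $uv\in E(G)$. Its \emph{tail} is $u$ and its \emph{head} is $v$. A \emph{chain} is a sequence of arcs $(u_1,v_1),\dots,(u_t,v_t)$ with $2t$ distinct endpoints such that
$$u_1\prec\dots\prec u_t\quad\text{and}\quad v_1\succ\dots\succ v_t.$$
We regard a rainbow as a chain by directing its edges from left to right. Conversely, the left-to-right arcs of a chain form a rainbow, as do the right-to-left arcs. So by Theorem~\ref{Known}, every planar graph has an ordering in which all chains have size at most 98. Call this a \emph{planar ordering}.

\begin{lemma}\label{Labels}
Suppose that each vertex $v$ has a label $\lambda(v)\in\ZZ^p$, and that the labels are lexicographically non-decreasing along $\preceq$. If arcs $(u,v)$ and $(u',v')$ of a chain satisfy $\lambda(v)-\lambda(u)=\lambda(v')-\lambda(u')$, then $\lambda(u)=\lambda(u')$ and $\lambda(v)=\lambda(v')$.
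\end{lemma}

\begin{proof}
Say $u\prec u'$ and $v\succ v'$. The vector $\lambda(u')-\lambda(u)=\lambda(v')-\lambda(v)$ is lexicographically both non-negative and non-positive.
\end{proof}

Consider $t$ arcs with distinct endpoints. If their tails are in uniformly random order, independent of the order of their heads, then they form a chain with probability $1/t!$. If this holds for all such choices from a set of at most $M$ arcs, then the set contains a chain of size $t$ with probability at most
\begin{equation}\label{Crude}
\frac{M^t}{(t!)^2}\leq\Big(\frac{\ee^2M}{t^2}\Big)^t\leq4^{-t}\qquad\text{for }t\geq6\sqrt M.
\end{equation}

A \emph{staircase} in the grid $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ is the set of points on a path from $(0,b-1)$ to $(a-1,0)$ with steps $(1,0)$ and $(0,-1)$. There are at most $2^{a+b}$ staircases. Each has $a+b-1$ points $(x,y)$, with distinct values of $y-x$. Every sequence of grid points with $x$ non-decreasing and $y$ non-increasing lies in a staircase.

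We use the Local Lemma in the following form~\cite{AS}. Suppose that finitely many bad events are determined by independent random variables, and that each has probability at most $p$ and shares variables with at most $D$ others. If $\ee p(D+1)\leq1$, then with positive probability no bad event occurs.

\section{Graphs of Bounded Degree}

Here we prove Theorem~\ref{Degree}. Fix $\Delta\geq3$ and let $\theta:=\frac{\Delta-2}{2\Delta-2}$. Implicit constants in this section depend only on $\Delta$.

\subsection{Upper Bound}

We give each vertex $\Delta$ random coordinates, so that each edge barely changes two of them, and we sort lexicographically. The idea of such coordinates comes from the universal graphs of Alon and Capalbo~\cite{AC}. They proved that a graph of maximum degree at most $\Delta$ has $\Delta$ spanning subgraphs that cover each edge exactly twice, each isomorphic to a subgraph of the fourth power of a path. This gives the following lemma.

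\begin{lemma}[\cite{AC}]\label{AlonCapalbo}
If $G$ has maximum degree at most $\Delta$, then there are injections $p_1,\dots,p_\Delta\colon V(G)\to\ZZ$ such that each edge $uv$ satisfies $|p_a(u)-p_a(v)|\leq4$ for at least two indices $a$.
\end{lemma}

The next lemma with a single bag is the upper bound in Theorem~\ref{Degree}. The general case is needed for surfaces.

\begin{lemma}\label{Bags}
Let $G$ have maximum degree at most $\Delta$, and let $V(G)$ be partitioned into bags of size at most $N$. Then $G$ has an ordering in which every chain with all its tails in one bag has size $O(N^\theta)$.
\end{lemma}

\begin{proof}
Increasing $N$ by a bounded factor, we may assume that $N=s^{2\Delta-2}$ for a sufficiently large integer $s$. Thus $N^\theta=s^{\Delta-2}$. Take $p_1,\dots,p_\Delta$ from Lemma~\ref{AlonCapalbo}. An arc $(u,v)$ is \emph{$a$-short} if $|p_a(u)-p_a(v)|\leq4$.

For $a\in\{1,\dots,\Delta\}$ and $j\in\ZZ$, choose $z_{a,j}\in\{0,\dots,s-1\}$ uniformly and independently. Let $h_{a,j}:=(z_{a,j+1}-z_{a,j})\bmod s$. If $p_a(v)=js+i$ with $0\leq i<s$, then let
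$$c_a(v):=\big(z_{a,j}+i+\min\{i,h_{a,j}\}\big)\bmod s,$$
and say that $v$ \emph{uses} the variables $z_{a,j}$ and $z_{a,j+1}$. So as $p_a$ runs from $js$ to $(j+1)s$, the coordinate $c_a$ moves from $z_{a,j}$ to $z_{a,j+1}$ in steps of 1 or 2 modulo $s$, going around the cycle fewer than two times. This has three consequences.
\begin{enumerate}[(i)]
\item Over all $a$-short arcs $(u,v)$, the integer $c_a(v)-c_a(u)$ lies in a fixed set of size $O(1)$.
\item Each $z_{a,j}$ is used by at most $2s$ vertices, at most four of which have any given value of $c_a$.
\item For all $u,v$, the value $c_a(u)$ is uniform and independent of $(c_a(v)-c_a(u))\bmod s$. Indeed, adding a constant to $z_{a,j}$ for all $j$ adds that constant to $c_a$, modulo $s$.
\end{enumerate}
Order $V(G)$ lexicographically by the label $(c_1,\dots,c_\Delta,p_\Delta)$. Distinct vertices have distinct labels. A $\Delta$-short arc is also $a$-short for some $a<\Delta$. So by (i), the $\Delta$-short arcs have $O(s^{\Delta-2})$ possible label differences. By Lemma~\ref{Labels}, every chain contains $O(s^{\Delta-2})$ such arcs.

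For a bag $A$, let $E_A$ be the set of arcs with tail in $A$ that are not $\Delta$-short. It remains to bound chains in $E_A$. Write $c:=(c_1,\dots,c_{\Delta-1})$. By (i), there is a fixed set $D\subseteq\{1-s,\dots,s-1\}^{\Delta-1}$ of size $O(s^{\Delta-3})$ that contains $c(v)-c(u)$ for all $(u,v)\in E_A$. For $\delta\in D$, let $m_\delta$ be the expected number of arcs in $E_A$ with $c(v)-c(u)\equiv\delta\pmod s$, and let
$$t_\delta:=\lceil11m_\delta/s^\Delta\rceil+3s.$$
Since $\sum_\delta m_\delta\leq2^{\Delta-1}|E_A|=O(N)$,
\begin{equation}\label{SumT}
\sum_{\delta\in D}t_\delta=O(N/s^\Delta+s|D|)=O(s^{\Delta-2}).
\end{equation}

We now define two kinds of bad event. Consider $\alpha,\beta\in\{0,\dots,s-1\}^{\Delta-1}$ with $\delta:=\beta-\alpha\in D$, and a staircase $S$ in the $s\times s$ grid. An arc $(u,v)$ \emph{hits} $(\alpha,\beta,S)$ if $c(u)=\alpha$, $c(v)=\beta$ and $(c_\Delta(u),c_\Delta(v))\in S$. Each difference modulo $s$ occurs at most twice in $S$, and different coordinates are independent. So by (iii), the expected number of arcs in $E_A$ that hit $(\alpha,\beta,S)$ is at most $2m_\delta/s^\Delta$.

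Call a set of arcs \emph{separated} if no variable is used by endpoints of two different arcs in the set. Let $\mathcal B_A$ be the event that some triple $(\alpha,\beta,S)$ is hit by all arcs of a separated set of $t_{\beta-\alpha}$ arcs in $E_A$. The arcs of a separated set hit independently. So for one triple this has probability at most
$$(2m_\delta/s^\Delta)^{t_\delta}/t_\delta!\leq2^{-t_\delta}\leq2^{-3s}.$$
There are at most $N4^s$ triples, so $\Prob(\mathcal B_A)\leq N2^{-s}\leq N^{-3}$.

Let $\kappa:=6\Delta$. For $j\in\ZZ$, let $\mathcal C_j$ be the event that $13\kappa$ vertices $v$ with $\lfloor p_\Delta(v)/s\rfloor=j$ have the same value of $(c_1,c_2)$. By (ii), each of these vertices shares a variable of the first two coordinates with at most 12 of the others. Hence some $\kappa$ of them pairwise share no such variable. Therefore $\Prob(\mathcal C_j)\leq s^\kappa\cdot s^2\cdot s^{-2\kappa}\leq N^{-3}$.

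Each bad event depends on $O(N)$ variables, and each variable is involved in $O(s)$ bad events. By the Local Lemma, we may fix the variables so that no bad event occurs.

Consider a chain in $E_A$, and let $Q$ be the set of its arcs with $c(v)-c(u)=\delta$. By Lemma~\ref{Labels}, these arcs have a common pair $(c(u),c(v))=(\alpha,\beta)$. Along $Q$, the coordinate $c_\Delta$ is then non-decreasing on tails and non-increasing on heads. So all arcs of $Q$ hit one triple $(\alpha,\beta,S)$. By (ii), a variable $z_{a,j}$ with $a<\Delta$ is used by at most 8 endpoints of $Q$. Since neither $\mathcal C_{j-1}$ nor $\mathcal C_j$ occurs, $z_{\Delta,j}$ is used by at most $52\kappa$ endpoints of $Q$. As the endpoints of $Q$ are distinct, each arc of $Q$ shares variables with $O(1)$ others. So $Q$ has a separated subset of size $\Omega(|Q|)$. Since $\mathcal B_A$ does not occur, $|Q|=O(t_\delta)$. The lemma follows from~\eqref{SumT}.
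\end{proof}

\subsection{Lower Bound}

Like Wood~\cite{Wood}, we count layouts. The gain comes from recording only the approximate position of each vertex.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Degree}]
We may assume that $n$ is even. Let $q$ be the maximum in question, so $1\leq q\leq n$. Let $k:=\lceil n/q\rceil\leq2n/q$. Consider any $\Delta$-tuple of perfect matchings on $\{1,\dots,n\}$. Their union has a layout with $q$ queues. Cut its ordering into $k$ intervals of size at most $q$. To an edge $uv$ with $u\prec v$, assign the pair $(i,j)$ of indices of the intervals containing $u$ and $v$. No queue has pairs $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. So the pairs of each queue lie in the mirror image of a staircase in the $k\times k$ grid.

Record the interval of each vertex and one staircase for each queue. There are at most $k^n4^{kq}\leq(32n/q)^n$ records. A record leaves at most $q\cdot2k\cdot q^2\leq4nq^2$ possible edges, and hence at most $\binom{4nq^2}{n/2}\leq(8\ee q^2)^{n/2}$ choices for each matching. There are at least $(n/2)!\geq(n/2\ee)^{n/2}$ perfect matchings on $\{1,\dots,n\}$. Counting tuples and taking $n$-th roots,
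$$\Big(\frac n{2\ee}\Big)^{\Delta/2}\leq\frac{32n}q\,(8\ee q^2)^{\Delta/2}.$$
Thus $q^{\Delta-1}=\Omega(n^{\Delta/2-1})$, and $q=\Omega(n^\theta)$.
\end{proof}

\section{Graphs with a Given Number of Edges}\label{SecEdges}

We next prove Theorem~\ref{Edges}. The constant comes from the following classical result.

\begin{lemma}[\cite{LS,VK,Pilpel}]\label{Ulam}
The expected length of a longest decreasing subsequence of a uniformly random permutation of $n$ elements is at most $2\sqrt n$ for all $n$, and equals $(2-o(1))\sqrt n$.
\end{lemma}

Here is an overview. Place the vertices at random in $[0,1)$. About $2m\tau(1-\tau)\leq m/2$ edges pass over a point $\tau$. If these edges behaved independently, then Lemma~\ref{Ulam} would bound rainbows by about $2\sqrt{m/2}=\sqrt{2m}$. Vertices whose degree has order $\sqrt m$ destroy this independence. We therefore partition the vertices into classes so that the desired estimate holds between most pairs of classes. We then interleave the classes at different scales, so that a rainbow cannot profit from following the dense pairs.

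\subsection{Chains Between Two Sets}

Let $H$ be a graph, and choose $x(v)\in[0,1)$ uniformly and independently for $v\in V(H)$. For $A,B\subseteq V(H)$, let $e(A,B)$ be the number of arcs with tail in $A$ and head in $B$. An arc $(u,v)$ \emph{lies in} a region $R\subseteq[0,1)^2$ if $(x(u),x(v))\in R$. Let $L_{A,B}(R)$ be the maximum size of a chain of arcs from $A$ to $B$ that lie in $R$, where vertices are ordered by $x$.

For intervals $I,J\subseteq[0,1)$, any $t$ arcs with distinct endpoints form a chain in $I\times J$ with probability $(|I||J|)^t/t!$. As in~\eqref{Crude},
\begin{equation}\label{CrudeL}
\Prob\big(L_{A,B}(I\times J)\geq t\big)\leq4^{-t}\qquad\text{for }t\geq6\sqrt{e(A,B)|I||J|}.
\end{equation}

We also need a concentration inequality from~\cite{BLM}. Let $L\geq0$ be a function of independent variables $x(v)$. Suppose that for each $v$ there is a function $L_v\leq L$ not depending on $x(v)$, such that $\sum_v(L-L_v)^2\leq2L$. Then for $t>0$,
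\begin{equation}\label{Conc}
\Prob(L\geq\E L+t)\leq\exp\Big(-\frac{t^2}{4\E L+2t}\Big).
\end{equation}
This applies to $L=L_{A,B}(R)$, where $L_v$ is the same quantity in $H-v$. Indeed, $L-L_v\in\{0,1\}$, and $L=L_v$ unless $v$ is one of the $2L$ endpoints of a fixed largest chain.

Say that $(A,B)$ is \emph{$(w,N)$-tame} if $e(A,B)\leq N^2$ and
$$\E L_{A,B}(I\times J)\leq2\sqrt{e(A,B)|I||J|}+1$$
for all disjoint intervals $I,J$ of length at most $w/N$. Recall that a pair of disjoint sets $(A,B)$ is \emph{$\gamma$-regular} if, for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\gamma|A|$ and $|B'|\geq\gamma|B|$, the density $e(A',B')/(|A'||B'|)$ is within $\gamma$ of that of $(A,B)$.

\begin{lemma}\label{Tame}
For each integer $w\geq1$ there exists $\gamma>0$ such that $(A,B)$ is $(w,N)$-tame whenever:
\begin{enumerate}[(a)]
\item $e(A,B)\leq N^2$, and all vertices in $A$ or all vertices in $B$ have degree at most $N/w^3$; or
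\item $(A,B)$ is $\gamma$-regular and $|A|=|B|=N\geq1/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I,J$ be disjoint intervals of length at most $w/N$, and let $L:=L_{A,B}(I\times J)$.

We first prove (a). By reversing arcs, we may assume that the degree bound holds for $B$. Consider the arcs from $A$ to $B$ that lie in $I\times J$. The expected number of pairs of them with a common head is at most $e(A,B)(N/w^3)|I|^2|J|\leq1$. A chain uses each head at most once, so heads of two or more arcs contribute at most 1 to $\E L$. Let $n$ be the number of remaining arcs. Condition on which vertices lie in $J$ and on the positions of all other vertices. The $n$ heads are then in uniformly random order. List these arcs by tail, breaking ties in a fixed way. A chain gives a decreasing subsequence of heads. By Lemma~\ref{Ulam} and Jensen's inequality,
$$\E L\leq2\sqrt{\E n}+1\leq2\sqrt{e(A,B)|I||J|}+1.$$

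We now prove (b). Let $p:=e(A,B)/N^2$. Say $a$ vertices of $A$ lie in $I$ and $b$ vertices of $B$ lie in $J$. Then $a$ and $b$ are independent, with means $N|I|\leq w$ and $N|J|\leq w$. If $\max\{a,b\}>2w^2$ then $L\leq\min\{a,b\}\leq ab/(2w^2)$. So this case contributes at most $\frac12$ to $\E L$.

Condition on values $a,b\leq2w^2$. Listed by position, the vertices form independent uniformly random sequences of $a$ distinct vertices of $A$ and $b$ distinct vertices of $B$. By the induced counting lemma for regular pairs (see~\cite{KS}), their adjacency matrix equals a given matrix with $j$ ones with probability $p^j(1-p)^{ab-j}$, up to an error that tends to 0 with $\gamma$, uniformly in $p$. So for small $\gamma$, this matrix is within total variation distance $1/(4w^2)$ of a matrix with independent Bernoulli$(p)$ entries. By Lemma~\ref{Bernoulli} in the appendix, and since $L\leq2w^2$, the conditional expectation of $L$ is at most $2\sqrt{pab}+\frac12$. Finally, $\E\sqrt{pab}\leq\sqrt{pN^2|I||J|}$.
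\end{proof}

The next lemma passes from short intervals to long ones. It is a block argument of the kind used by Kiwi, Loebl and Matou\v sek~\cite{KLM} for longest common subsequences.

\begin{lemma}\label{Long}
For each $\eta\in(0,1)$ there is an integer $w=w(\eta)$ with the following property. If $(A,B)$ is $(w,N)$-tame, and $I,J$ are disjoint intervals with $\ell:=N(|I|+|J|)\geq w$, then
$$\Prob\Big(L_{A,B}(I\times J)>2\sqrt{e(A,B)|I||J|}+\eta\ell\Big)\leq\exp(-\eta^2\ell/72).$$
\end{lemma}

\begin{proof}
Write $L:=L_{A,B}$. Cut $I$ and $J$ into $\lceil N|I|\rceil$ and $\lceil N|J|\rceil$ equal parts respectively, making a grid of cells. Every chain lies in a staircase, which has at most $\ell+1$ cells. Split the staircase into $n\leq3\ell/w$ consecutive runs of $w$ cells, the last possibly shorter. Let $R$ be the union of the bounding boxes $I_1\times J_1,\dots,I_n\times J_n$ of these runs. Given the earlier boxes, a run has at most two choices for its first cell and then at most $w$ for its last. So there are at most $(2w)^n$ possible regions $R$.

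Fix one of them. Each $I_i$ and $J_i$ has length at most $w/N$. A box shares at most one row and at most one column with the earlier boxes, so $\sum_i|I_i|\leq|I|+n/N$ and $\sum_i|J_i|\leq|J|+n/N$. By tameness and the Cauchy--Schwarz inequality,
\begin{align*}
\E L(R)&\leq2\sqrt{e(A,B)(|I|+n/N)(|J|+n/N)}+n\\
&\leq2\sqrt{e(A,B)|I||J|}+2\sqrt{n\ell+n^2}+n\\
&\leq2\sqrt{e(A,B)|I||J|}+\eta\ell/2,
\end{align*}
provided $w$ is large. In particular, $\E L(R)\leq2\ell$. By~\eqref{Conc}, $L(R)$ exceeds its mean by $\eta\ell/2$ with probability at most $\exp(-\eta^2\ell/36)$. For large $w$ we have $(2w)^{3\ell/w}\leq\exp(\eta^2\ell/72)$, and a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{Classes}
For each $\eps\in(0,1)$ there exists $q_0$ such that the following holds as $m\to\infty$. Every graph $H$ with at most $m$ edges has a vertex-partition into $q\leq q_0$ classes, and weights $\omega(A,B)\geq0$ on the ordered pairs of classes, such that:
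\begin{enumerate}[(a)]
\item $\sum_{A,B}\omega(A,B)\leq(2+24\eps)m$; and
\item for any fixed disjoint intervals $I,J$, whp all classes $A,B$ satisfy
$$L_{A,B}(I\times J)\leq2\sqrt{\omega(A,B)|I||J|}+\frac{\eps\sqrt m}q(|I|+|J|).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use Szemer\'edi's regularity lemma (see~\cite{KS}). For each $\gamma>0$ there exists $P$ such that the vertex set $U$ of any sufficiently large graph has a partition $U_0,\dots,U_p$, where $1/\gamma\leq p\leq P$, $|U_0|\leq\gamma|U|$, $|U_1|=\dots=|U_p|$, and all but at most $\gamma p^2$ pairs $(U_i,U_j)$ with $1\leq i<j$ are $\gamma$-regular.

For $\delta\in(0,1]$, define constants as follows. Choose $\gamma\leq\eps\delta^2/20$ small enough for Lemma~\ref{Tame} with $w=w(\eps\delta/8)$. Let $P$ be the corresponding bound in the regularity lemma. Put
$$\eta:=\frac\eps{2(P+3)}\quad\text{and}\quad\phi(\delta):=\min\{\delta/2,\;w(\eta)^{-3}\}.$$
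Let $\delta_0:=1$ and $\delta_{i+1}:=\phi(\delta_i)$. The degrees in $H$ sum to at most $2m$. So for some $i\leq2/\eps$, the set $M$ of vertices with degree in $(\delta_{i+1}\sqrt m,\delta_i\sqrt m]$ has total degree at most $\eps m$. From now on use the constants belonging to $\delta:=\delta_i$. They range over a finite set depending only on $\eps$.

Let $S$ be the set of vertices with degree at most $\phi(\delta)\sqrt m$, and let $U$ be the set with degree greater than $\delta\sqrt m$. Thus $|U|\leq2\sqrt m/\delta$. If $|U|^2\leq\eps m$, then take $S,M,U$ as the classes. Otherwise, apply the regularity lemma to $H[U]$ and take $S,M,U_0,\dots,U_p$. Empty classes are allowed. In both cases $q\leq P+3$.

Call an ordered pair of classes \emph{good} if one of them is $S$, or if it is a $\gamma$-regular pair $(U_i,U_j)$ with distinct $i,j\geq1$. Let $\omega(A,B):=e(A,B)$ for good pairs, and $\omega(A,B):=9e(A,B)$ for the other pairs. At most $2\eps m$ arcs have an endpoint in $M$. Within $U$, pairs that are not good have at most $\eps m$ arcs in the first case, and at most $5\gamma|U|^2\leq\eps m$ arcs in the second. This proves (a).

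We now prove (b). For pairs that are not good it follows from~\eqref{CrudeL}. A pair involving $S$ is $(w(\eta),N)$-tame for $N:=\lceil\sqrt{2m}\rceil$, by Lemma~\ref{Tame}(a). Since $\eta N\leq\eps\sqrt m/q$, Lemma~\ref{Long} gives (b). Any other good pair is $(w(\eps\delta/8),N)$-tame for $N:=|U_1|$, by Lemma~\ref{Tame}(b). Here $N=\Omega(\sqrt m)$, and $N\leq2\sqrt m/(\delta p)\leq8\sqrt m/(\delta q)$ since $q=p+3\leq4p$. Again Lemma~\ref{Long} gives (b).
\end{proof}

\subsection{Upper Bound}

The next lemma implies the upper bound in Theorem~\ref{Edges}. The colours will later allow us to extend the ordering to a larger graph.

\begin{lemma}\label{Dense}
Fix $\eps>0$ and an integer $k$ that is sufficiently large in terms of $\eps$. Let $H$ have at most $m$ edges, and colour its vertices uniformly and independently from $\{0,\dots,k-1\}$. Then whp as $m\to\infty$, there is an ordering of $V(H)$ along which the colours are non-decreasing and in which every rainbow has size at most $(1+\eps)\sqrt{2m}$.
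\end{lemma}

\begin{proof}
It suffices to prove the bound $(1+O(\eps))\sqrt{2m}$ for $\eps<1$. Apply Lemma~\ref{Classes}, and assume that $k\geq9q_0^2/\eps$. Realise the colour of $v$ as $\lfloor kx(v)\rfloor$. For $0\leq i<k$, call $[i/k,(i+1)/k)$ a \emph{block}, and cut it into $k^i$ equal \emph{slots}. Order the vertices first by the slot containing $x(v)$, then by class, and then by $x(v)$. The colours are non-decreasing, and each class is ordered by $x$.

By~\eqref{CrudeL}, whp $L_{A,B}(I\times I)\leq9\sqrt m/k$ for all classes $A,B$ and blocks $I$. Moreover, whp
\begin{equation}\label{Uniform}
L_{A,B}(I\times J)\leq2\sqrt{\omega(A,B)|I||J|}+\frac{\eps\sqrt m}q(|I|+|J|)+o(\sqrt m)
\end{equation}
simultaneously for all classes $A,B$ and all subintervals $I,J$ of two different blocks. To see this, fix an integer $K$ and apply Lemma~\ref{Classes}(b) to the finitely many half-open intervals whose ends are multiples of $1/(kK)$. Rounding $I$ and $J$ outwards to such intervals costs $O(\sqrt{m/K})$, and $K$ is arbitrary.

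Assume these bounds, and consider a rainbow. Its arcs that have both endpoints in one block all lie in the same block. So there are at most $q^2\cdot9\sqrt m/k\leq\eps\sqrt m$ of them. Discard these arcs. There is now a multiple $\tau$ of $1/k$ such that all tails lie in $[0,\tau)$ and all heads lie in $[\tau,1)$.

Group the arcs by the quadruple $(P,A,Q,B)$, where $P$ and $A$ are the slot and class of the tail, and $Q$ and $B$ are those of the head. The number of groups is bounded independently of $m$, and each group is consecutive in the rainbow. Apply~\eqref{Uniform} to each group, with $I\subseteq P$ and $J\subseteq Q$ the intervals spanned by its tails and its heads. The intervals spanned in this way by vertices of any one class are pairwise disjoint. So the error terms in~\eqref{Uniform} sum to at most $\eps\sqrt m+o(\sqrt m)$.

It remains to sum the main terms. Let $\omega(A):=\sum_B\omega(A,B)$ and $W:=\sum_A\omega(A)$. Let $y(P,A)$ be the total length of the slots $Q$ that occur in a group $(P,A,Q,B)$. For fixed $(P,A)$, Cauchy--Schwarz gives
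$$\sum_{Q,B}2\sqrt{\omega(A,B)|I||J|}\leq2\Big(\sum_{Q,B}|I|\Big)^{1/2}\Big(\sum_{Q,B}\omega(A,B)|Q|\Big)^{1/2}\leq2\sqrt{|P|\,\omega(A)\,y(P,A)},$$
where the sums are over the groups that occur. The heads move monotonically along the rainbow. So at most one slot counted by $y(P,A)$ is counted by an earlier pair. That slot is in a later block than $P$, so its length is at most $|P|/k$. Hence
$$\sum_{P,A}y(P,A)\leq1-\tau+q/k,\qquad\text{while}\qquad\sum_{P,A}|P|\,\omega(A)\leq\tau W.$$
By Cauchy--Schwarz again, the main terms sum to at most
$$2\sqrt{W\tau(1-\tau+q/k)}\leq(1+q/k)\sqrt W\leq(1+\eps)\sqrt{(2+24\eps)m}.$$
So the rainbow has size at most $(1+O(\eps))\sqrt{2m}$.
\end{proof}

\subsection{Lower Bound}

Random graphs of small constant density are asymptotically extremal.

\begin{lemma}\label{Random}
For each $\eps\in(0,1)$ there exists $p\in(0,1)$ such that whp the random graph $G(n,p)$ has queue-number at least $(1-\eps)^4n\sqrt p$.
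\end{lemma}

\begin{proof}
Consider two disjoint intervals of $w$ vertices in an ordering, with each edge between them present independently with probability $p:=K/w^2$. Let $\mu$ be the expected size of a largest rainbow between them. For fixed $K$ and $w\to\infty$, the number of edges converges to a Poisson variable with mean $K$, and whp the edges form a matching. Given that they form a matching of a particular size, the permutation they define is uniform. By Lemma~\ref{Ulam}, we can therefore fix $K$ and then $w$ so that $p<1$ and
$$\mu\geq2(1-\eps)\sqrt K=2(1-\eps)w\sqrt p.$$

Fix an ordering of the $n$ vertices, and let $T:=\lfloor n/(2w)\rfloor$. Let $A_1,\dots,A_T$ be consecutive intervals of $w$ vertices starting from the left end, and let $B_1,\dots,B_T$ be such intervals starting from the right end. Let $L_{i,j}$ be the size of a largest rainbow between $A_i$ and $B_j$. These variables are independent, lie in $[0,w]$, and have mean $\mu$.

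Consider the $\Theta(n^2)$ variables $L_{i,i+h}$ with $0\leq h\leq\lfloor\eps T\rfloor$ and $1\leq i\leq T-\lfloor\eps T\rfloor$. By Hoeffding's inequality, their average is at least $(1-\eps)\mu$ with probability $1-\exp(-\Omega(n^2))$. In that case, $\sum_iL_{i,i+h}\geq(1-\eps)^2\mu T$ for some $h$. For fixed $h$, the rainbows counted by this sum combine into one rainbow. A union bound over the $n!$ orderings completes the proof.
\end{proof}

With $n:=\lfloor(1-\eps)\sqrt{2m/p}\rfloor$, whp $G(n,p)$ has at most $m$ edges and queue-number at least $(1-\eps)^5\sqrt{2m}-1$. This completes the proof of Theorem~\ref{Edges}.

\section{Graphs of Bounded Genus}

We now turn to Theorems~\ref{Genus} and~\ref{GenusDegree}. Both upper bounds use the following strengthening of the planarising lemma in~\cite{DMW19}; the new part is (c). The proof combines a tree--cotree decomposition~\cite{Eppstein} with the closure operation used for protrusion decompositions~\cite{FLMS}.

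\begin{lemma}\label{Structure}
Let $G$ be a connected graph with Euler genus at most $g$, let $(V_0,V_1,\dots)$ be a BFS layering of $G$, and let $X\subseteq V(G)$ with $1\leq|X|\leq g$. Then $V(G)$ has a partition into sets $Z,W_0,\dots,W_{h-1}$, some possibly empty, with $h\leq13g$, such that:
\begin{enumerate}[(a)]
\item $X\subseteq Z$, and $|Z\cap V_i|\leq18g$ for all $i$;
\item $G-Z$ is planar; and
\item for each $j$, the neighbours of $W_j$ outside $W_j$ are in $Z$, and each layer contains at most four of them.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|V(G)|\leq2$, take $Z:=V(G)$. Otherwise take a cellular embedding with Euler genus at most $g$. Add edges, allowing loops and parallel edges, until each face is bounded by a walk of length 3. Let $T$ be a BFS spanning tree of the original graph $G$ for the given layering. Let $P_v$ be the vertex set of the path in $T$ from $v$ to the root. It has at most one vertex in each layer.

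The duals of the edges outside $T$ form a connected spanning subgraph of the dual graph. Let $T^*$ be a spanning tree of this subgraph. Call an edge \emph{spare} if it is neither in $T$ nor dual to an edge of $T^*$. By Euler's formula, there are at most $g$ spare edges.

Let $F_0$ consist of the faces incident with spare edges, together with one face at each vertex of $X$. Obtain $F$ from $F_0$ by adding the nodes of degree 3 in the smallest subtree of $T^*$ containing $F_0$. Then $|F|\leq2|F_0|\leq6g$. Let $Z$ be the union of $P_v$ over all vertices $v$ incident with a face in $F$. Then (a) holds.

We now prove (b). Delete the edges dual to $T^*$ one at a time. Each deletion merges two distinct faces, both open discs, into an open disc. What remains is $T$ with the spare edges, and it has one face. The set $Z$ contains the endpoints of the spare edges and is closed under taking ancestors in $T$. So the vertices outside $Z$ can now be removed by repeatedly deleting a vertex of degree 1, and the face remains an open disc. The graph $G-Z$ is drawn in this disc, which proves (b).

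We now define the sets $W_j$. Let $C_0,\dots,C_{h-1}$ be the components of $T^*-F$. Since $T^*$ has maximum degree at most 3, we have $h\leq2|F|+1\leq13g$. At most two edges of $T^*$ join $C_j$ to $F$, as otherwise $C_j$ would contain a node of degree 3 in the smallest subtree containing $F_0$. Let $Y_j$ be the union of $P_v$ over the endpoints $v$ of the corresponding primal edges. Then $Y_j\subseteq Z$, and $Y_j$ has at most four vertices in each layer.

Let $\partial_j$ be the set of edges that have a face of $C_j$ on exactly one side. Walking around a vertex shows that every degree in $\partial_j$ is even. So $\partial_j$ is the symmetric difference of the fundamental cycles, with respect to $T$, of its non-tree edges. No spare edge is in $\partial_j$, so these non-tree edges are the ones that define $Y_j$. Hence all endpoints of edges in $\partial_j$ lie in $Y_j$. In particular:
\begin{equation}\label{Boundary}
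\text{a vertex incident with a face in $C_j$ and a face not in $C_j$ lies in $Y_j$.}
\end{equation}
Let $W_j$ be the set of vertices outside $Z$ that are incident with a face in $C_j$. By~\eqref{Boundary}, every face at such a vertex is in $C_j$. So the sets $W_j$ partition $V(G)\setminus Z$.

Finally we prove (c). Let $u\notin W_j$ have a neighbour in $W_j$. Then $u$ is incident with a face in $C_j$, so $u\in Z$. Thus $u\in P_v$ for some vertex $v$ incident with a face in $F$. Walk in $T$ from $u$ down to $v$, and let $u'$ be the first vertex incident with a face not in $C_j$. Either $u'=u$, or the edge by which we reach $u'$ has faces of $C_j$ on both sides. In both cases $u'\in Y_j$ by~\eqref{Boundary}. Since $Y_j$ is closed under taking ancestors, $u\in Y_j$.
\end{proof}

Components can be laid out one after another, so in both upper bounds we assume that $G$ is connected.

\subsection{Bounded Degree}

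Contracting the sets $W_j\cap V_i$ could raise the maximum degree, and with it the exponent. Instead we separate the sets $W_j$ gradually, revealing one digit of $j$ with each step away from $Z$.

\begin{proof}[Proof of Theorem~\ref{GenusDegree}]
A graph with $n$ vertices and maximum degree at most $\Delta$ has Euler genus at most $\Delta n$. So the lower bound follows from Theorem~\ref{Degree}.

For the upper bound, apply Lemma~\ref{Structure} with any BFS layering and any single vertex as $X$. Let $b:=(3\Delta)^4$, and let $R$ be the least positive integer with $b^R\geq h$. Thus $b^R=O(g)$. Give each vertex $v\in V_i$ the label $(i,t(v),\pi(v))$, where $t(v):=\min\{\dist(v,Z),R+1\}$ and
$$\pi(v):=\begin{cases}0&\text{if }v\in Z,\\ \lfloor j/b^{R-t(v)}\rfloor&\text{if $v\in W_j$ and }t(v)\leq R,\\ j&\text{if $v\in W_j$ and }t(v)=R+1.\end{cases}$$
A \emph{bag} is the set of vertices with a given label $(i,t,\pi)$. It is \emph{near} if $t\leq R$, and \emph{far} otherwise.

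Suppose that $v\in W_j\cap V_i$ has distance $t$ from $Z$. By Lemma~\ref{Structure}(c), a shortest path from $v$ to $Z$ ends at a neighbour of $W_j$ in one of $V_{i-t},\dots,V_{i+t}$. So there are at most $4(2t+1)\Delta^t\leq4(3\Delta)^t$ such vertices $v$. Hence a bag with $1\leq t\leq R$ has size at most $4(3\Delta)^tb^{R-t}$. It follows that all near bags have size $O(g)$, and that bags with $t=R$ have size $O(g^{1/4})$.

Order the bags lexicographically by label. Inside near bags, use the ordering given by Lemma~\ref{Bags} for the subgraph induced by all near bags. Inside far bags, use a planar ordering of $G-Z$.

Consider a rainbow. Each edge changes $i$ and $t$ by at most 1. By Lemma~\ref{Labels}, the rainbow splits into at most nine chains, in each of which $(i,t)$ is constant on the tails and constant on the heads. In such a chain, one of the equations
$$\pi(u)=\pi(v),\qquad\pi(u)=\lfloor\pi(v)/b\rfloor,\qquad\lfloor\pi(u)/b\rfloor=\pi(v)$$
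holds for all arcs $(u,v)$. Its left side is non-decreasing along the chain and its right side is non-increasing, so both are constant. Thus the rainbow splits into at most $9b$ chains, each with its tails in one bag and its heads in one bag.

If both bags are near, then the chain has size $O(g^\theta)$ by Lemma~\ref{Bags}. If both are far, then it has size at most 98. Otherwise one of the bags has $t=R$, and the chain has size $O(g^{1/4})$. Since $\theta\geq\frac14$, the rainbow has size $O(g^\theta)$.
\end{proof}

\subsection{Arbitrary Degree}

To prove Theorem~\ref{Genus}, we put the dense part of the graph into the first layer. The next lemma shows that the other edges are negligible.

\begin{lemma}\label{Sparse}
Fix $\eps>0$ and an integer $d\geq1$, and let $m$ and $N$ be sufficiently large. Let $\Gamma$ be a graph with a layering $(U_1,U_2,\dots)$ whose layers have size at most $N$. Suppose that $\Gamma[U_1]$ has at most $m$ edges, and that the other edges have an acyclic orientation with out-degrees at most $d$ and no tail in $U_1$. Then $\Gamma$ has an ordering in which:
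\begin{enumerate}[(a)]
\item every rainbow in $\Gamma[U_1]$ has size at most $(1+\eps)\sqrt{2m}$; and
\item every rainbow of oriented edges has size at most $\eps\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, arcs and degrees refer to the oriented edges with their given directions. The ordering will list the layers in turn, so every rainbow lies within two consecutive layers.

Numbering the outgoing arcs at each vertex splits the arcs into $d$ forests directed towards their roots. Split each forest by the parity of the depth of the tail. We obtain $r:=2d$ sets $F_1,\dots,F_r$, each a union of vertex-disjoint stars directed towards their centres.

Call one of these stars \emph{heavy} if the degrees of its vertices sum to more than $N^{3/4}$. The degrees in a layer sum to at most $4dN$, and a star lies within three consecutive layers. So $O(N^{1/4})$ heavy stars meet each layer. A rainbow has at most one edge in each star, so heavy stars contribute $O(N^{1/4})$ edges to it. Delete the arcs of all heavy stars. This deletes every arc at a vertex of degree greater than $N^{3/4}$.

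Let $s$ be a large constant, depending on $\eps$ and $d$. For each vertex $v$, choose $z_1(v),\dots,z_r(v)\in\{0,\dots,s-1\}$ and $y(v)\in[0,1)$, all uniformly and independently. Let $c_a(v):=z_a(v')$ if $(v,v')$ is a remaining arc of $F_a$, and let $c_a(v):=z_a(v)$ if there is no such arc. Call $c(v):=(c_1(v),\dots,c_r(v))$ the \emph{word} of $v$. The endpoints of a remaining arc of $F_a$ agree in coordinate $a$. Each variable $z_a(v)$ affects the words at the endpoints of at most $N^{3/4}$ remaining arcs.

The words on $U_1$ are uniform and independent. Regard them as $s^r$ colours, in lexicographic order. Let $\mathcal B_1$ be the event that no ordering of $U_1$ with non-decreasing words satisfies (a). By Lemma~\ref{Dense}, $\Prob(\mathcal B_1)=o(1)$. As a function of the words on $U_1$, choose an ordering of $U_1$ with non-decreasing words that satisfies (a) if possible. Order every other layer lexicographically by $(c(v),y(v))$.

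Fix $a$, $i\geq2$ and $i'\in\{i-1,i,i+1\}$. Let $E$ be the set of remaining arcs of $F_a$ from $U_i$ to $U_{i'}$, so $|E|\leq N$. We claim that whp every chain in $E$ has size at most
\begin{equation}\label{SparseBound}
7\cdot2^r\sqrt{N/s}.
\end{equation}
Let $D$ be the set of $\delta\in\{1-s,\dots,s-1\}^r$ with $\delta_a=0$. Let $m_\delta$ be the expected number of $(u,v)\in E$ with $c(v)-c(u)\equiv\delta\pmod s$. Then $|D|\leq(2s)^{r-1}$ and $\sum_{\delta\in D}m_\delta\leq2^rN$.

For words $\alpha,\beta$ with $\delta:=\beta-\alpha\in D$, let $E_{\alpha,\beta}$ be the set of $(u,v)\in E$ with $c(u)=\alpha$ and $c(v)=\beta$. Adding a fixed vector to all words modulo $s$ preserves their joint distribution, so $\E|E_{\alpha,\beta}|=m_\delta/s^r$. Each arc shares variables with at most $2rN^{3/4}$ arcs, so $|E_{\alpha,\beta}|$ has variance $O(N^{7/4})$. By Chebyshev's inequality, whp
$$|E_{\alpha,\beta}|\leq M_\delta:=m_\delta/s^r+N^{9/10}$$
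for all of the boundedly many pairs $\alpha,\beta$. Condition on such words. No tail is in $U_1$, so the tails in $E_{\alpha,\beta}$ are ordered by $y$, and~\eqref{Crude} applies. Thus whp every chain in every $E_{\alpha,\beta}$ has size at most $6\sqrt{M_\delta}$. By Lemma~\ref{Labels}, a chain in $E$ meets at most one set $E_{\alpha,\beta}$ for each $\delta$. So its size is at most
$$\sum_{\delta\in D}6\sqrt{M_\delta}\leq6\sqrt{|D|\,2^rN/s^r}+o(\sqrt N)\leq7\cdot2^r\sqrt{N/s},$$
as claimed.

For $i\geq2$, let $\mathcal B_i$ be the event that the bound~\eqref{SparseBound} fails for some $a$ and $i'$. For each $i\geq1$, the event $\mathcal B_i$ has probability $o(1)$ and depends only on variables of vertices in $U_{i-2}\cup\dots\cup U_{i+2}$. By the Local Lemma, we may assume that no $\mathcal B_i$ occurs. Then (a) holds.

Split a rainbow of remaining arcs according to $a$, the layers of the tail and head, and whether the arc points left or right. This gives at most $8r$ chains, each bounded by~\eqref{SparseBound}. Including the heavy stars, a rainbow of oriented edges has size at most $56r2^r\sqrt{N/s}+O(N^{1/4})$. For large $s$ this proves (b).
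\end{proof}

\begin{proof}[Proof of Theorem~\ref{Genus}]
Fix $\eps\in(0,1)$, and let $g$ be large.

For the lower bound, take $p$ from Lemma~\ref{Random}. Archdeacon and Grable~\cite{AG} proved that, for fixed $p\in(0,1)$, whp $G(n,p)$ embeds in the orientable surface with $(1+o(1))pn^2/12$ handles. Let $n:=\lfloor(1-\eps)\sqrt{6g/p}\rfloor$. Then whp $G(n,p)$ has Euler genus at most $g$ and queue-number at least $(1-\eps)^5\sqrt{6g}-1$.

For the upper bound, let $G$ be connected with Euler genus at most $g$. Let $d:=\lceil3/\eps\rceil+7$. Repeatedly delete a vertex of current degree at most $2d$, until there is no such vertex or only one vertex is left. Let $X$ be the set of vertices left. If $|X|>1$, then
$$d|X|\leq|E(G[X])|\leq3|X|+3g.$$
So in all cases $1\leq|X|\leq\eps g$, and $G[X]$ has at most $m:=3(1+\eps)g$ edges. Direct each edge outside $G[X]$ away from the endpoint deleted first. This orientation is acyclic, has out-degrees at most $2d$, and has no tail in $X$.

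Let $G'$ be obtained from $G$ by adding a vertex adjacent to all of $X$. It has Euler genus at most $g+2|X|\leq3g$. Its BFS layering rooted at the new vertex has $V_1=X$. Apply Lemma~\ref{Structure} to $G'$ and $X$, with $3g$ in place of $g$.

Obtain a simple graph $\Gamma$ from $G$ by identifying each non-empty set $W_j\cap V_i$ with $i\geq2$ into one vertex, called a \emph{node}. Then $\Gamma$ inherits a layering with first layer $X$, in which each layer has at most $N:=(18+13)\cdot3g=93g$ vertices. By Lemma~\ref{Structure}(c), a node has at most 14 neighbours: twelve in $Z$, and one node in each adjacent layer. Direct edges between a node and $Z$ towards $Z$, and direct edges between two nodes towards the earlier layer. Keep all other directions. This orientation is acyclic, has out-degrees at most $2d$, and has no tail in $X$.

Take the ordering of $\Gamma$ from Lemma~\ref{Sparse}. Replace each node by its set $W_j\cap V_i$, ordered according to a fixed planar ordering of $G'-Z$. Consider a rainbow in the resulting ordering of $G$. It has at most $(1+\eps)\sqrt{2m}$ edges in $G[X]$. Its edges that lie inside a node all lie inside the same node, so there are at most 98 of them.

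Each other edge of the rainbow maps to an oriented edge of $\Gamma$. An edge of $\Gamma$ with an endpoint in $Z$ is the image of at most one of them. An edge between two nodes is the image of at most 98, since its preimages form a chain in the planar ordering. The images form a graph with maximum degree at most 14, so at least a $\frac1{27}$ fraction of them form a matching. This matching is a rainbow in $\Gamma$, and so has size at most $\eps\sqrt N$. Therefore
$$\qn(G)\leq(1+\eps)\sqrt{6(1+\eps)g}+98+98\cdot27\,\eps\sqrt{93g}=(1+O(\eps))\sqrt{6g}.$$
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

The weaker bound $O(\sqrt g)$ needs neither Section~\ref{SecEdges} nor Lemma~\ref{Sparse}. Take $X$ to be a single vertex and form $\Gamma$ as above. Any two consecutive layers of $\Gamma$ span $O(g)$ edges, by Euler's formula for the edges within $Z$ and the degree bound for the nodes. Order each layer at random, apply~\eqref{Crude} and the Local Lemma, and expand the nodes as before.

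\section{Open Problems}

The regularity lemma makes the error terms in Theorems~\ref{Genus} and~\ref{Edges} decay very slowly. Does $\qn(G)\leq\sqrt{2m}$ hold for every graph $G$ with $m$ edges? Also, our constants in Theorem~\ref{GenusDegree} depend on $\Delta$. Can they be made absolute? This would give the order of the maximum queue-number for all $g\geq1$ and $\Delta\geq3$ simultaneously.

\appendix
\section{Random Matrices}

The following bound, used in Lemma~\ref{Tame}, follows from work of Sepp\"al\"ainen~\cite{Sepp}. For completeness we include a proof by the method of sources and sinks, as in~\cite{BEGG}. By symmetry, the same bound holds when the column index is required to decrease.

\begin{lemma}\label{Bernoulli}
Let $(\xi_{i,j})$ be an $a\times b$ matrix of independent Bernoulli$(p)$ variables. Let $L$ be the maximum length of a sequence of 1-entries whose row and column indices both strictly increase. Then $\E L\leq2\sqrt{pab}$.
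\end{lemma}

\begin{proof}
We may assume that $pab>0$. Let $t:=\sqrt{pb/a}$, and define $\alpha,\beta\in(0,1)$ by $\frac\alpha{1-\alpha}=t$ and $\frac\beta{1-\beta}=p/t$. Let $M(0,0):=0$. Let the increments $M(i,0)-M(i-1,0)$ be Bernoulli$(\alpha)$, and let the increments $M(0,j)-M(0,j-1)$ be Bernoulli$(\beta)$, independent of each other and of the matrix. For $i,j\geq1$, let
$$M(i,j):=\max\{M(i-1,j),\,M(i,j-1),\,M(i-1,j-1)+\xi_{i,j}\}.$$
With zero boundary values this recursion computes $L$, so $L\leq M(a,b)$.

Consider the unit square with upper right corner $(i,j)$. The recursion takes the increments along its bottom and left sides to the increments along its top and right sides. It fixes $(1,0)$ and $(0,1)$, sends $(1,1)$ to $(0,0)$, and sends $(0,0)$ to $(\xi_{i,j},\xi_{i,j})$. Since $\alpha\beta=p(1-\alpha)(1-\beta)$, this map preserves the product of the Bernoulli$(\alpha)$ and Bernoulli$(\beta)$ distributions. Process the squares row by row. By induction, the increments along the current boundary path from $(0,b)$ to $(a,0)$ remain independent, with horizontal ones Bernoulli$(\alpha)$ and vertical ones Bernoulli$(\beta)$. Hence $\E M(a,b)=a\alpha+b\beta\leq at+bp/t=2\sqrt{pab}$.
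\end{proof}

\end{document}
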